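# Short Witnesses for Unambiguous Context-Free Grammars with Few Disagreements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equivalence problem for unambiguous context-free grammars and, more generally, the zeroness problem for algebraic power series in non-commuting variables. The central question is how long a shortest word separating two inequivalent grammars can be. We do not settle this question for all grammars. We settle it when the two languages disagree on few words, and we show that any pair with only long witnesses must disagree in a strong combinatorial sense.

Let $f$ be an algebraic series defined by $s$ quadratic equations over any field. We show that if $f$ is not an identity for the upper triangular $m\times m$ matrices, then some word of length at most $s2^s m^2$ has a non-zero coefficient in $f$. The direct Bézout bound is exponential in $m$, and is useless already when $m$ is logarithmic in the witness length.

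As a consequence, if two unambiguous grammars with $s$ nonterminals in total disagree on exactly $M>0$ words of some length, then they disagree on a word of length at most $s2^s(1+\log_2M)^2$. The factor $2^s$ is necessary up to a constant. Under the promise that the symmetric difference has polynomial growth of a given degree, equivalence is decidable in PSPACE.

## 1 Introduction

Let $\mathbb F$ be a field and $X$ a finite alphabet. A non-commutative power series is a formal sum $f=\sum_{w\in X^*}f(w)\,w$ with $f(w)\in\mathbb F$. The *order* $\operatorname{ord}f$ of a non-zero series is the length of a shortest word with non-zero coefficient. We write
$$W_n(f)=\{w\in X^n: f(w)\ne0\}.$$

**Definition 1.1 (Algebraic series).** A *system of size $s$* is a list of equations
$$y_i=\sum_{a\in X}\ell_{ia}\,a+\sum_{j,k\in[s]}\beta_{ijk}\,y_jy_k\qquad(i\in[s])\tag{1}$$
with coefficients in $\mathbb F$. It has a unique solution in series without constant term, found by induction on word length. A series is *algebraic of size $s$* if it is a linear combination $f=\sum_i\lambda_iy_i$ of the components of such a solution.

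A grammar in Chomsky normal form gives a system (1) in which $y_A(w)$ counts the derivation trees of $w$ from the nonterminal $A$. For two unambiguous grammars with start symbols $S_1,S_2$, the series $y_{S_1}-y_{S_2}$ has the symmetric difference of the two languages as its support. We call the words in this support *witnesses*.

Whether equivalence of unambiguous grammars is decidable is a classical question [SS78]. It is equivalent to asking for a computable bound on the length of a shortest witness. We know of no published bound for the general case. Equivalence is decidable when one language is regular [Sem73], when one is bounded [GS64], and when both are deterministic [Sen01]. Further classes are treated in [Raz93]. The version with multiplicities is closely tied to equivalence of probabilistic pushdown automata [FJKW14].

The work closest to ours is by Balaji, Clemente, Nosan, Shirmohammadi and Worrell [BCNSW23]. They study zeroness of algebraic series in *commuting* variables and apply it to grammars restricted to a given bounded language. In the commuting case, Bézout's theorem bounds the order by $2^s$.

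Matrix substitutions reduce the non-commutative problem to the commutative one, but the resulting bound is circular. Arvind, Joglekar, Mukhopadhyay and Raja [AJMR19] showed that a polynomial with $M$ monomials is detected by triangular matrices of dimension $m=O(\log M)$. Substituting these matrices into (1) and applying Bézout's theorem gives $2^{O(sm^2)}$. Using that only the diagonal equations are non-linear improves this to $2^{O(sm)}$. If there are just $M=N$ shortest witnesses, each of length $N$, this reads $N\le N^{O(s)}$ and says nothing.

### Our results

We remove the exponential dependence on $m$. Let $\mathcal T_{m,d}$ be the algebra of block upper triangular matrices over the algebraic closure $\overline{\mathbb F}$, with $m$ diagonal blocks of size $d\times d$. A series $f$ is an *identity* for $\mathcal T_{m,d}$ if
$$\sum_w f(w)\,z^{|w|}A_w=0$$
for every choice of matrices $A_a\in\mathcal T_{m,d}$. Here $z$ is a commuting variable and $A_w$ is the product of the matrices along $w$.

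**Theorem 1.** *Let $f$ be algebraic of size $s$ over any field, and put $S=sd^2$. If $f$ is not an identity for $\mathcal T_{m,d}$, then*
$$\operatorname{ord}f\le S\,2^S\,m^2 .$$

For a non-empty set $W\subseteq X^n$, let $\dim W$ be its Daniely–Shalev-Shwartz dimension (Definition 2.2). It is at most $\log_2|W|$, and over a binary alphabet it is the VC dimension.

**Theorem 2.** *Let $f$ be algebraic of size $s$ over any field. For every $n$ with $W_n(f)\neq\emptyset$,*
$$\operatorname{ord}f\le s\,2^s\,\bigl(1+\dim W_n(f)\bigr)^2\le s\,2^s\,\bigl(1+\log_2|W_n(f)|\bigr)^2 .$$

Thus, if the shortest witness for two unambiguous grammars has length $N$, then every length that has a witness has at least $2^{\sqrt{N/(s2^s)}-1}$ of them. Over a binary alphabet, these witnesses shatter at least $\sqrt{N/(s2^s)}-1$ positions.

**Theorem 3.** *Let $G_1,G_2$ be unambiguous grammars in Chomsky normal form, with $s$ nonterminals in total and languages $L_1,L_2\subseteq X^+$. Let $e\ge1$ be an integer given in unary. Suppose that at least one of the three languages*
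$$L_1\,\triangle\,L_2,\qquad L_1,\qquad X^+\setminus L_1$$
*has at most $(n+1)^e$ words of each length $n$. If $L_1\ne L_2$, then there is a witness of length at most $2^s\cdot\mathrm{poly}(s,e)$. Moreover, equivalence under this promise is decidable in PSPACE.*

In the first case, the two languages may themselves have exponential growth, and we are not given a bounded language containing their difference.

These results fall short of a solution to the general problem. They give no bound on $N$ when the number of shortest witnesses is as large as $2^{\sqrt N}$. We return to this in Section 6.

### 1.1 Outline of the Proofs: High-level Idea

**Step 1: Passing to a chain.** An evaluation on $\mathcal T_{m,d}$ is a sum over increasing sequences of blocks. We keep one sequence whose contribution is non-zero, and give each block on it its own commuting variable $z_r$. The result is a substitution automaton that guesses $k<m$ positions of the word and records the gaps between them in the exponents of $z_0,\dots,z_k$.

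**Step 2: Solving the off-diagonal equations.** The $r$-th diagonal block of the solution parametrizes a curve of degree at most $2^S$ and depends only on $z_r$. All other blocks are obtained by solving linear systems. After clearing denominators, the output is a polynomial of degree at most $Sk$ in the coordinates of each curve.

**Step 3: Bounding the order one curve at a time.** The product of the $k+1$ curves can have degree exponential in $Sk$, which is the source of the loss in the direct argument. Since the variables are kept separate, we never need this degree. Orders of vanishing add under tensor products, so each curve contributes at most $Sk\cdot2^S$.

For Theorem 2, we show that the automaton needs to guess at most $\dim W_n(f)$ positions.

## 2 Preliminaries

The order of a non-zero commutative power series is the least total degree of a monomial occurring in it. For a matrix of series, it is the least order of a non-zero entry. Extending the field changes neither supports nor orders, so we assume from now on that $\mathbb F$ is algebraically closed.

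### 2.1 Substitution Automaton

The following is a block version of the position-guessing automaton of [AJMR19].

**Definition 2.1 (Chain substitution).** A *chain substitution* of length $k\ge0$ and block size $d$ consists of $d\times d$ matrices over $\mathbb F$,
$$D_{r,a}\quad(0\le r\le k),\qquad U_{r,a}\quad(1\le r\le k),$$
for each $a\in X$. It sends $a$ to the block matrix $M_a$, with blocks indexed by $0,\dots,k$, defined by
$$M_a[r,r]=z_rD_{r,a},\qquad M_a[r-1,r]=U_{r,a}.$$
All other blocks are zero.

The block $M_w[r,r']$ is homogeneous of degree $|w|-(r'-r)$ in $z_0,\dots,z_k$. Hence $g(M)=\sum_wg(w)M_w$ is well defined over $\mathbb F[[z_0,\dots,z_k]]$ for every series $g$, and $g\mapsto g(M)$ is a ring homomorphism.

The *output* of the substitution on $f$ is the block $f(M)[0,k]$. Explicitly,
$$M_w[0,k]=\sum_{w=w_0a_1w_1\cdots a_kw_k}z_0^{|w_0|}\cdots z_k^{|w_k|}\;D_{0,w_0}U_{1,a_1}D_{1,w_1}\cdots U_{k,a_k}D_{k,w_k},\tag{2}$$
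where $a_1,\dots,a_k$ are letters and $D_{r,u}$ is the product of the matrices $D_{r,a}$ along $u$.

A monomial of degree $t$ in the output comes from words of length $t+k$. So, if the output is non-zero,
$$\operatorname{ord}f\le k+\operatorname{ord}\bigl(f(M)[0,k]\bigr).\tag{3}$$

### 2.2 Pseudo-cubes

We use a notion from multiclass learning [DS14, BCDMY22].

**Definition 2.2.** Let $J$ be a finite set. A non-empty set $P\subseteq X^J$ is a *pseudo-cube* if, for every $u\in P$ and $j\in J$, some $u'\in P$ differs from $u$ in coordinate $j$ and nowhere else. For non-empty $W\subseteq X^n$, $\dim W$ is the largest size of a set $J\subseteq[n]$ such that the projection of $W$ to $J$ contains a pseudo-cube.

If $J\ne\emptyset$, fixing one coordinate splits a pseudo-cube into at least two pseudo-cubes on the remaining coordinates. By induction, $|P|\ge2^{|J|}$. Hence $\dim W\le\log_2|W|$, and over a binary alphabet the only pseudo-cube is the whole cube.

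### 2.3 Two Results from the Literature

**Lemma 2.3 (Bézout's inequality [Hei83, Ful98]).** *The degrees of the irreducible components of an affine algebraic set defined by $S$ equations of degree at most $2$ sum to at most $2^S$. If a polynomial of degree at most $t$ does not vanish identically on an irreducible affine curve $\Gamma$, then its order of vanishing at any smooth point of $\Gamma$ is at most $t\deg\Gamma$.*

A polynomial system $Y=P(Z,Y)$ in commuting variables is *proper* if $P$ has no constant term and no term that is a scalar multiple of a single unknown. It has a unique solution in power series in $Z$ without constant term.

**Lemma 2.4 (see [BCNSW23]).** *Given a proper quadratic system with integer coefficients, one can decide in PSPACE whether a designated component of this solution is zero.*

## 3 Orders of Vanishing on a Product of Curves

In this section we prove the estimate used in Step 3. The first lemma is the usual multiplicity bound for one curve. Its proof is in Appendix A.

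**Lemma 3.1.** *Let $c\in\mathbb F^S$, and let $Q$ be a vector of $S$ quadratic forms in $S$ variables. Let $\eta\in\mathbb F[[z]]^S$ have zero constant term and satisfy $\eta=zc+Q(\eta)$. If $g$ is a polynomial of degree at most $t$ with $g(\eta)\ne0$, then $\operatorname{ord}g(\eta)\le t\,2^S$.*

**Lemma 3.2 (Product Lemma).** *For $0\le r\le k$, let $\eta_r\in\mathbb F[[z_r]]^S$ be as in Lemma 3.1, with $c$ and $Q$ allowed to depend on $r$. Let $G(H_0,\dots,H_k)$ be a polynomial in $k+1$ groups of $S$ variables, of degree at most $t$ in each group. If $G(\eta_0,\dots,\eta_k)\ne0$, then its order is at most $(k+1)\,t\,2^S$.*

*Proof.* Let $V_r=\{g(\eta_r):\deg g\le t\}$, a finite-dimensional subspace of $\mathbb F[[z_r]]$. By Gaussian elimination, $V_r$ has a basis whose members have pairwise distinct orders. By Lemma 3.1, each of these orders is at most $t2^S$.

The series $G(\eta_0,\dots,\eta_k)$ is a linear combination of products $b_0(z_0)\cdots b_k(z_k)$, where each $b_r$ is in the chosen basis of $V_r$. The lowest homogeneous part of such a product is a non-zero multiple of
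$$z_0^{\operatorname{ord}b_0}\cdots z_k^{\operatorname{ord}b_k}.$$
Different products give different monomials. Therefore the products of least order that occur in the combination cannot cancel. The order of the combination is thus the order of one of the products, which is at most $(k+1)t2^S$. ∎

## 4 The Order of an Algebraic Series

In this section we prove Theorem 1. Fix a system (1) and a series $f=\sum_i\lambda_iy_i$. For $s$-tuples $u,v$ of matrices, let $\beta(u,v)$ be the $s$-tuple with entries $\sum_{j,k}\beta_{ijk}u_jv_k$. For a tuple $B=(B_a)_{a\in X}$, let $\ell(B)$ be the $s$-tuple with entries $\sum_a\ell_{ia}B_a$. We identify an $s$-tuple of $d\times d$ matrices with a vector of length $S=sd^2$.

### 4.1 Step 1: Passing to a Chain

**Claim 4.1.** *If $f$ is not an identity for $\mathcal T_{m,d}$, then some chain substitution of length $k\le m-1$ and block size $d$ has non-zero output on $f$.*

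*Proof.* Choose $A_a\in\mathcal T_{m,d}$ and block indices $p\le q$ such that
$$E(z)=\sum_wf(w)\,z^{|w|}A_w[p,q]\ne0 .$$
To each sequence $p=p_0<p_1<\dots<p_k=q$, associate the chain substitution
$$D_{r,a}=A_a[p_r,p_r],\qquad U_{r,a}=A_a[p_{r-1},p_r].$$

Expand $A_w[p,q]$ as a sum over non-decreasing sequences of block indices, and group the terms by the indices they visit. By (2), $E(z)$ is the sum, over all the sequences above, of $z^k$ times the corresponding output at $z_0=\dots=z_k=z$. At least one of these outputs is non-zero. ∎

### 4.2 Step 2: Solving the Off-Diagonal Equations

Fix a chain substitution $M$ of length $k$. Let $Y[r,r']$ be the vector of length $S$ formed by the blocks $y_i(M)[r,r']$, $i\in[s]$. Evaluation at $M$ is a homomorphism, so these blocks satisfy the block form of (1).

On the diagonal, $\eta_r:=Y[r,r]$ lies in $\mathbb F[[z_r]]^S$, has zero constant term, and satisfies
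$$\eta_r=z_r\,\ell(D_r)+\beta(\eta_r,\eta_r).\tag{4}$$
So Lemma 3.1 applies to $\eta_r$.

Let $H_0,\dots,H_k$ be groups of $S$ commuting variables. For $r<r'$, let $L_{r,r'}$ be the $S\times S$ matrix of the linear map
$$v\longmapsto v-\beta(H_r,v)-\beta(v,H_{r'}).$$
Put
$$\Delta_{r,r'}=\det L_{r,r'},\qquad \Pi_{r,r'}=\prod_{r\le p<p'\le r'}\Delta_{p,p'} .$$

The entries of $L_{r,r'}$ are affine in $H_r$ and $H_{r'}$. Hence $\Delta_{r,r'}$ and the entries of the adjugate of $L_{r,r'}$ involve only these two groups, and have degree at most $S$ in each. Also, $\Delta_{r,r'}$ has constant term $1$.

Write $\eta=(\eta_0,\dots,\eta_k)$. The off-diagonal blocks of (1) read
$$L_{r,r'}(\eta)\,Y[r,r']=\begin{cases}\ell(U_{r'})&\text{if }r'=r+1,\\[2pt] \displaystyle\sum_{r<q<r'}\beta\bigl(Y[r,q],Y[q,r']\bigr)&\text{if }r'\ge r+2.\end{cases}\tag{5}$$

**Lemma 4.2.** *For $r<r'$, there is a vector $G_{r,r'}$ of polynomials in $H_r,\dots,H_{r'}$, of degree at most $S(r'-r)$ in each group, such that*
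$$\Pi_{r,r'}(\eta)\,Y[r,r']=G_{r,r'}(\eta).$$

*Proof.* We use induction on $r'-r$.

- **Base case.** For $r'=r+1$, take $G_{r,r'}=\operatorname{adj}(L_{r,r'})\,\ell(U_{r'})$.

- **Inductive step.** Fix $q$ with $r<q<r'$. Each pair $p<p'$ in $[r,r']$ is of exactly one of three kinds: it lies in $[r,q]$, it lies in $[q,r']$, or it satisfies $p<q<p'$. Let $R_q$ be the product of $\Delta_{p,p'}$ over all pairs of the third kind other than $(r,r')$. Then
$$\Pi_{r,r'}=\Delta_{r,r'}\,R_q\,\Pi_{r,q}\,\Pi_{q,r'} .$$
By (5) and the bilinearity of $\beta$, the required identity holds for
$$G_{r,r'}=\operatorname{adj}(L_{r,r'})\sum_{r<q<r'}R_q\,\beta(G_{r,q},G_{q,r'}).$$

It remains to bound the degree in $H_j$ of the term indexed by $q$. We count the adjugate as the factor belonging to the pair $(r,r')$.

- If $j<q$, then $G_{r,q}$ contributes at most $S(q-r)$. The $r'-q$ pairs $(j,p')$ with $p'>q$ contribute at most $S$ each. No other factor involves $H_j$.
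- The case $j>q$ is symmetric.
- If $j=q$, only $G_{r,q}$ and $G_{q,r'}$ involve $H_j$. They contribute at most $S(q-r)$ and $S(r'-q)$.

In each case the total is at most $S(r'-r)$. ∎

### 4.3 Step 3: Bounding the Order

**Proposition 4.3.** *If a chain substitution of length $k$ and block size $d$ has non-zero output on $f$, then $\operatorname{ord}f\le S2^S(k+1)^2$.*

*Proof.* Every entry of the output is a linear combination, over $\mathbb F$, of the entries of $Y[0,k]$. Fix a non-zero entry $F$.

If $k=0$, then $F$ is a linear form in $\eta_0$. Lemma 3.1 and (3) give $\operatorname{ord}f\le2^S$.

Let $k\ge1$. By Lemma 4.2, we have $\Pi_{0,k}(\eta)\,F=G(\eta)$ for a polynomial $G$ of degree at most $Sk$ in each group. The series $\Pi_{0,k}(\eta)$ has constant term $1$, so $F$ and $G(\eta)$ have the same order. By Lemma 3.2 and (3),
$$\operatorname{ord}f\le k+(k+1)\,Sk\,2^S\le S2^S(k+1)^2 .\qquad∎$$

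Theorem 1 follows from Claim 4.1 and Proposition 4.3.

## 5 Grammars with Few Disagreements

### 5.1 Guessing Few Positions

For $u=u_1\cdots u_k\in X^k$, let $M^u$ be the chain substitution of block size $1$ with
$$D_{r,a}=1,\qquad U_{r,a}=\begin{cases}1&\text{if }a=u_r,\\0&\text{otherwise.}\end{cases}$$

The next lemma refines the isolation argument of [AJMR19]. Its proof follows the standard argument for null designs [FP83].

**Lemma 5.1.** *Let $f$ be any series with $W_n(f)\ne\emptyset$. Then there are $k\le\dim W_n(f)$ and $u\in X^k$ such that $M^u$ has non-zero output on $f$.*

*Proof.* For $J\subseteq[n]$ and $u\in X^J$, define the marginal
$$\varphi_J(u)=\sum_{w\in X^n,\ w|_J=u}f(w).$$
The function $\varphi_{[n]}$ is non-zero. Choose an inclusion-minimal set $J=\{j_1<\dots<j_k\}$ with $\varphi_J\ne0$.

For $j\in J$, summing $\varphi_J$ over coordinate $j$ gives $\varphi_{J\setminus\{j\}}$, which is zero. So every point in the support of $\varphi_J$ has a neighbour in that support differing from it only at $j$. The support is therefore a pseudo-cube. It lies in the projection of $W_n(f)$ to $J$, so $k\le\dim W_n(f)$.

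Choose $u$ with $\varphi_J(u)\ne0$. By (2), $\varphi_J(u)$ is the coefficient of
$$z_0^{\,j_1-1}z_1^{\,j_2-j_1-1}\cdots z_k^{\,n-j_k}$$
in the output of $M^u$. For $k=0$, this monomial is $z_0^n$. Hence the output is non-zero. ∎

Theorem 2 follows from Lemma 5.1 and Proposition 4.3 with $d=1$.

### 5.2 The Equivalence Test

*Proof of Theorem 3.* We work over $\overline{\mathbb Q}$. Take the disjoint union of the two grammars, and let $f=y_{S_1}-y_{S_2}$. By unambiguity, $f$ is the difference of the characteristic series of $L_1$ and $L_2$. Put
$$E=e+1,\qquad K=\bigl\lfloor2E\log_2(40E^2s2^s)\bigr\rfloor .$$
Note that $K$ is polynomial in $s$ and $e$. We prove the following statement.

> **(∗)** If $f\ne0$, then $M^u$ has non-zero output on $f$ for some $u$ with $|u|\le K$.

Let $N=\operatorname{ord}f\ge1$. If $L_1$ and $L_2$ have different numbers of words of length $N$, then the coefficient of $z_0^N$ in the output for the empty word $u$ is non-zero, and (∗) holds.

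Suppose the two numbers are equal. Then each of the three possible hypotheses gives
$$|W_N(f)|\le2(N+1)^e\le(N+1)^E .$$
For the third hypothesis, we use that $L_1\triangle L_2$ is also the symmetric difference of the two complements.

Let $\mu=\log_2(N+1)\ge1$. By Theorem 2,
$$2^\mu\le2N\le2s2^s(1+E\mu)^2\le8E^2s2^s\mu^2 .$$
Since $\mu^2\le5\cdot2^{\mu/2}$ for all $\mu\ge0$, we obtain $2^{\mu/2}\le40E^2s2^s$. Therefore
$$\dim W_N(f)\le E\mu\le2E\log_2(40E^2s2^s).$$
The dimension is an integer, so it is at most $K$. Lemma 5.1 now gives (∗).

By (∗) and Proposition 4.3, inequivalent grammars have a witness of length at most $s2^s(K+1)^2$. This is the claimed bound.

For the algorithm, we enumerate all words $u$ with $k=|u|\le K$, reusing space, and test whether the output of $M^u$ on $f$ is zero. The test is as follows.

1. Multiply the superdiagonal entries of $M^u$ by a new commuting variable $\xi$. This multiplies the output by $\xi^k$, and makes every entry of each $M^u_a$ a linear form in $z_0,\dots,z_k,\xi$.
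2. Substitute these matrices into (1). The upper triangular entries give a proper quadratic system with integer coefficients and $s(k+1)(k+2)/2$ unknowns.
3. Add one unknown whose right-hand side is the difference of the right-hand sides for the $(0,k)$ entries of $y_{S_1}$ and $y_{S_2}$. The system remains proper, and the new component equals $\xi^k$ times the output.
4. Decide whether this component is zero, using Lemma 2.4.

We declare the grammars equivalent exactly when all outputs are zero. If $f=0$, all outputs are zero. If $f\ne0$, some output is non-zero by (∗). The computation uses polynomial space. ∎

**Remark 5.2.** The factor $2^s$ is necessary up to a constant. The rules $A_0\to a$ and $A_{i+1}\to A_iA_i$ for $0\le i<t$ generate the single word $a^{2^t}$ from $A_t$. Compared with a grammar for the empty language, this gives $s=t+2$ nonterminals and exactly one witness, of length $2^{s-2}$.

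## 6 Discussion

We showed that the order of a non-commutative algebraic series grows at most quadratically with the number of blocks of a triangular algebra that detects it. This gives singly exponential witnesses, and a PSPACE equivalence test, for unambiguous grammars that disagree on polynomially many words of each length.

The general problem is not resolved by our argument. Large witness sets do occur. The series $(ab-ba)^{2^t}$ is the difference of two unambiguous grammars with $O(t)$ nonterminals, which separate the products with an even and an odd number of factors $ba$. Its support has dimension $2^t$, so Theorem 2 is weak here. Theorem 1 still gives the bound $2^{O(t)}$, with $m=1$ and $d=2$.

Theorem 1 also shows what would suffice in general. Suppose that every non-zero algebraic series of size $s$ and order $N$ were detected by $\mathcal T_{m,d}$, with $d$ bounded by an elementary function of $s$ and $m\le N^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$. Then $N^{2\varepsilon}\le sd^2\,2^{sd^2}$, and equivalence of unambiguous grammars would have elementary complexity. We have not proved this hypothesis.

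## Appendix A: Proof of Lemma 3.1

Let $Z\subseteq\mathbb F^{1+S}$ be the set of points $(z,h)$ with $h-zc-Q(h)=0$. At the origin, the Jacobian of these $S$ equations with respect to $h$ is the identity matrix. So the origin is a smooth point of $Z$, and it lies on a unique irreducible component $\Gamma$. This component is a curve, and $z$ is a local parameter on it at the origin.

The completed local ring of $\Gamma$ at the origin is therefore $\mathbb F[[z]]$. In this ring, the coordinates $h$ form a solution of $h=zc+Q(h)$ with zero constant term. Comparing coefficients shows that such a solution is unique, so it equals $\eta$.

By Lemma 2.3, $\deg\Gamma\le2^S$. If $g(\eta)\ne0$, then $g$ does not vanish identically on $\Gamma$, and $\operatorname{ord}g(\eta)$ is its order of vanishing at the origin. By Lemma 2.3 again, this order is at most $t\deg\Gamma\le t2^S$. ∎
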